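\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\TPpoly}{\operatorname{TP}^{\mathrm{poly}}_{/\mathbb{Z}}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Prism}{\mathbf{\Delta}}

\begin{document}

\title[Motivic completeness and Segal conjecture]{Motivic completeness and
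Segal conjecture via parity and the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao proved that the motivic filtration on de-completed topological periodic
cyclic homology is complete for animated rings with weakly finitely generated
cotangent complex, and that the $F$-smooth ones among them satisfy the Segal
conjecture.

We give a simpler proof of both statements. A parity argument replaces the
diffracted Hodge complex and its Sen operator, and a bar construction replaces
the computation of the Frobenius of $\THH(\Z)$. Beyond the foundations of the
motivic filtration, the only computation we use is B\"okstedt's determination
of the groups $\pi_*\THH(\Z)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. The de-completed topological periodic cyclic homology
$\TPpoly(R)$ of an animated ring $R$, due to Devalapurkar--Hahn--Raksit--Yuan
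and developed in \cite{Mao24,Mao25}, is the $(p,v_1)$-completion of
\[
  \bigl(\THH(R)\otimes_{\THH(\Z)}\THH(\Z)^{tC_p}\bigr)^{h\T}.
\]
Its motivic filtration comes from a tensor product of complete filtrations.
One of these extends to weight $-\infty$, so the result has no formal reason to
be complete. This article gives a simpler proof of the two leading theorems of
\cite{Mao25}, the first of which is a criterion for completeness.

\begin{theorem}[Lemma~\ref{lem:wedge} and Theorem~\ref{thm:complete}]
\label{thm:A}
Let $R$ be an animated ring such that $L_{R/\Z}$ is, modulo $p$, weakly
finitely generated of rank $\le r$. Then the $n$-th step of the motivic
filtration on $(\THH(R)\otimes_{\THH(\Z)}\THH(\Z)^{tC_p})^\wedge_p$ is
$(2n-r-2)$-connective, and the motivic filtration on $\TPpoly(R)$ is complete.
\end{theorem}

The second is the Segal conjecture for those rings of this kind which are
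$F$-smooth in the sense of Bhatt--Mathew \cite{BM23}.

\begin{theorem}[Lemma~\ref{lem:wedge} and Theorem~\ref{thm:segal}]
\label{thm:B}
If moreover $R$ is $p$-quasisyntomic and $F$-smooth, then the fiber of the
cyclotomic Frobenius $\THH(R)^\wedge_p\to\THH(R)^{tC_p}$ has no homotopy above
degree $r-2$.
\end{theorem}

As in \cite[\S3]{Mao25}, we prove both under the weaker hypothesis that the
complexes $(\bigwedge^n_R L_{R/\Z})[-n]$ are uniformly bounded below modulo
$p$. We do not treat the results of that paper on crystalline degeneration or
on transitivity of $F$-smoothness.

Mao's proof, the only one we know in this generality, has two substantial
inputs. It bounds Nygaard graded pieces and Hodge--Tate cohomology through
Bhatt--Lurie's diffracted Hodge complex, its conjugate filtration and its Sen
operator \cite{BL22}. It then handles the tensor product through the Segal
conjecture for $\Z$ in filtered form: modulo $p$, the Frobenius of $\THH(\Z)$
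inverts a synthetic lift of the class $\mu_1$.

We need neither input. Instead, we draw two consequences from the fact that the
higher homotopy of $\THH(\Z)$ lies in odd degrees.
\begin{enumerate}
\item Locally for the quasisyntomic topology, $\THH\to\HH$ is a map of even
spectra with odd fiber. Its long exact sequence therefore breaks up, and shows
that $\Fil^n\THH(R)$ is $(2n-r-1)$-connective.
\item In particular, $\Fil^n\THH(\Z)$ misses being $2n$-connective by only one
degree. In the bar construction over $\Fil\THH(\Z)$, each copy of this ring
comes with one suspension, which restores that degree. The bound thus passes to
the tensor product.
\end{enumerate}
The resulting proof of Theorem~\ref{thm:A} involves no prisms, and uses nothing
about the Frobenius except that it is a map of filtered rings.

The ingredients have precedents. The filtration produced in (1) is Morin's
\cite[Thm~1.2]{Mor20}. Relative versions of it appear in \cite[\S6]{Mao25},
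where they serve a different purpose. The principle behind (2) is a filtered
form of a fact about $(-1)$-connective rings, found in \cite[Lem~3.1]{Lev22}.
From \cite{Mao25} we keep the estimate on exterior powers, the aim of a linear
connectivity bound, and the idea that $F$-smoothness then makes the Frobenius
an equivalence in high weights (for regular rings, see also
\cite[Cor~4.20]{BM23}). Our contribution is the observation that (1) and (2)
suffice. All these ingredients are proved below.

\section{Motivic filtrations revisited}

This section fixes conventions, lists the foundational results that we quote
(Remark~\ref{rem:inputs}), and recalls the filtrations under study
(Constructions~\ref{cons:mot} and~\ref{cons:poly}).

From now on, all spectra, colimits, tensor products and exterior powers are
derived and $p$-completed. Degrees are homological, $X/j$ is the cofiber of
multiplication by $j$ on $X$, and $\HH$ is taken over $\Z$. Filtrations are
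decreasing and indexed by $\Z$. A filtered spectrum $X$ is \emph{complete} if
$\lim_n\Fil^nX=0$. For an animated ring $R$ and $n\ge0$, put
\[
  \Lambda^n(R):=\Bigl(\bigwedge\nolimits^n_R L_{R/\Z}\Bigr)[-n].
\]

\begin{remark}\label{rem:tower}
If all maps in a tower $\cdots\to X_1\to X_0\to0$ have $c$-connective fibers,
then its limit is $c$-connective. Indeed, each $X_m$ is $c$-connective and the
maps are onto on $\pi_c$, so the Milnor sequence applies. In particular:
\begin{itemize}
\item if $X$ is a complete filtered spectrum and $\gr^mX$ is $c$-connective for
all $m\ge n$, then so is $\Fil^nX$;
\item a $p$-complete spectrum $X$ is $c$-connective if and only if $X/p$ is.
Hence our tacit $p$-completions preserve connectivity.
\end{itemize}
\end{remark}

\begin{remark}\label{rem:inputs}
We use the following standard facts, writing ``qrsp'' for ``quasiregular
semiperfectoid''.
\begin{enumerate}
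\item[(a)] Before completion, the homotopy groups of $\THH(\Z)$ are $\Z$ in
degree $0$, $\Z/j$ in degree $2j-1$ for $j\ge1$, and zero otherwise
(B\"okstedt; see \cite{LM00}). For every ring $S$, we have
$\THH(S)\otimes_{\THH(\Z)}\Z=\HH(S)$ \cite[Lem~2.5]{BMS19}.

\item[(b)] The completion of a $p$-quasisyntomic ring $R$ has a quasisyntomic
cover whose \v{C}ech nerve $S^\bullet$ consists of qrsp rings. A sheaf $E$ of
spectra on qrsp rings extends uniquely to a quasisyntomic sheaf, by
$E(R)=\Tot E(S^\bullet)$. This \emph{unfolding} is exact and preserves limits.
The same holds within $p$-torsion-free rings \cite[\S4]{BMS19}.

\item[(c)] The functors $\Lambda^n$, $\THH$ and $\THH^{tC_p}$ are quasisyntomic
sheaves \cite[\S\S3--4]{BMS19}.

\item[(d)] For $S$ qrsp, $\HH(S)$ and $\THH(S)$ are even, and
$\Lambda^n(S)=\pi_{2n}\HH(S)$ is discrete and $p$-completely flat over $S$. In
particular, it is $p$-torsion-free if $S$ is. Each $\pi_{2n}\THH$ is a sheaf of
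spectra on qrsp rings \cite[Lem~5.14 and \S7]{BMS19}.
\end{enumerate}
\end{remark}

\begin{construction}\label{cons:mot}
Let $E$ be $\THH$ or $\THH^{tC_p}$, and let $R$ be $p$-quasisyntomic. The
\emph{motivic filtration} is the unfolding\footnote{For $E=\THH^{tC_p}$, the
proof of Lemma~\ref{lem:tate} shows in passing that $\tau_{\ge2n}E$ is a
sheaf.}
\[
  \Fil^nE(R):=\Tot\,\tau_{\ge2n}E(S^\bullet).
\]
It is complete, since limits commute. The quotient
$E(R)/\Fil^nE(R)=\Tot\,\tau_{<2n}E(S^\bullet)$ is $(2n-1)$-truncated. The
cyclotomic Frobenius induces a map of filtered $\mathbb{E}_\infty$-rings
$\varphi\colon\Fil\THH(R)\to\Fil\THH(R)^{tC_p}$.

For an animated ring $R$, one defines $\Fil\THH(R)$ by left Kan extension from
finitely generated polynomial rings. The two definitions agree on
$p$-quasisyntomic rings (Remark~\ref{rem:agree}). We put
\[
  N^n(R):=\gr^n\THH(R)[-2n],
\]
which is zero for $n<0$.
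\end{construction}

\begin{construction}[{\cite[\S2]{Mao25}}]\label{cons:poly}
For an animated ring $R$, consider the filtered spectrum
\[
  D(R):=\Fil\THH(R)\otimes_{\Fil\THH(\Z),\,\varphi}\Fil\THH(\Z)^{tC_p}.
\]
By \cite{AR24}, it is a module over the filtered ring $\T_\ev$, the synthetic
circle. Its fixed points $D(R)^{h\T_\ev}$ are the filtered spectrum of
$\T_\ev$-linear maps from the synthetic sphere $\mathbb{S}_\ev$ to $D(R)$. The
\emph{motivic filtration} on $\TPpoly(R)$ is the completion of
$D(R)^{h\T_\ev}$ at the synthetic lifts of $p$ and $v_1$. Having $p$-completed
$D(R)$ beforehand does not affect it, because $(-)^{h\T_\ev}$ preserves
equivalences modulo $p$.
\end{construction}

\section{Connectivity of motivic filtration}

In this section, we carry a connectivity bound from the cotangent complex to
$\THH$ (Corollary~\ref{cor:THH}) and then to $\THH^{tC_p}$
(Lemma~\ref{lem:tate}).

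\begin{notation}
Let $r\ge0$ be an integer. An animated ring $R$ \emph{satisfies $(\ast_r)$} if
$\Lambda^n(R)$, or equivalently $\Lambda^n(R)/p$, is $(-r)$-connective for all
$n$. For instance, $\Z$ satisfies $(\ast_0)$.

For a filtered spectrum $X$ and $c\in\Z$, we write $X\succeq c$ if $\Fil^nX$ is
$(2n+c)$-connective for all $n\in\Z$. Such an $X$ is complete.
\end{notation}

\begin{definition}[{\cite[\S3]{Mao25}}]
A connective module over an animated ring is \emph{weakly finitely generated of
rank $\le r$} if it receives a $\pi_0$-surjection from a filtered colimit of
free modules of rank $\le r$.
\end{definition}

The next lemma and its proof are Mao's.

\begin{lemma}\label{lem:wedge}
Let $R$ be an animated ring. If $L:=L_{R/\Z}/p$ is weakly finitely generated of
rank $\le r$ over $R/p$, then $R$ satisfies $(\ast_r)$.
\end{lemma}

\begin{proof}
Choose $P\to L$ as in the definition. Its fiber $K$ is connective. By the
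filtration on exterior powers of an extension, and by d\'ecalage
\cite[V.4 and I.4.3.2.1]{Ill71}, the sequence $P\to L\to K[1]$ makes
$\bigwedge^nL$ a finite extension of the modules
\[
  \textstyle\bigwedge^iP\otimes\bigwedge^{n-i}(K[1])
  \simeq\bigwedge^iP\otimes\Gamma^{n-i}(K)[n-i],\qquad 0\le i\le n,
\]
all formed over $R/p$. These vanish for $i>r$ and are $(n-r)$-connective for
$i\le r$. So $\Lambda^n(R)/p=(\bigwedge^nL)[-n]$ is $(-r)$-connective.
\end{proof}

We come to the parity argument.

\begin{lemma}[{cf.\ \cite[Thm~1.2]{Mor20}}]\label{lem:parity}
For every animated ring $R$ and $n\ge0$, the spectrum $N^n(R)$ is, naturally in
$R$, a finite extension of
\[
  \Lambda^n(R)\qquad\text{and}\qquad
  \bigl(\Lambda^{n-j}(R)/j\bigr)[-1]\quad(1\le j\le n).
\]
\end{lemma}

\begin{proof}
Let $S$ be a $p$-torsion-free qrsp ring. For $j\ge1$, the spectrum
\[
  W^j:=\THH(S)\otimes_{\THH(\Z)}\tau_{\ge2j-1}\THH(\Z)
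\]
is $(2j-1)$-connective, and Remark~\ref{rem:inputs}(a) gives
\[
  \THH(S)/W^1=\HH(S),\qquad W^j/W^{j+1}=(\HH(S)/j)[2j-1].
\]
Since $\pi_*\HH(S)$ is even and torsion-free, each $W^j/W^{j+1}$ is
concentrated in odd degrees. Hence so is $W^1$, and $\pi_{2n-1}W^1$ has a
finite filtration with quotients $\Lambda^{n-j}(S)/j$ for $1\le j\le n$. As
$\THH(S)$ is even, the long exact sequence of $W^1\to\THH(S)\to\HH(S)$ breaks
into
\[
  0\longrightarrow\pi_{2n}\THH(S)\longrightarrow\Lambda^n(S)
  \longrightarrow\pi_{2n-1}W^1\longrightarrow0 .
\]
This presents $\pi_{2n}\THH(S)$ as an extension of the required form, naturally
in $S$. All terms are sheaves, being finite extensions of sheaves. Unfolding
proves the lemma for finitely generated polynomial rings, and left Kan
extension proves it in general.
\end{proof}

\begin{corollary}\label{cor:THH}
For every animated ring $R$, the filtration $\Fil\THH(R)$ is complete. If $R$
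satisfies $(\ast_r)$, then every $N^n(R)$ is $(-r-1)$-connective, and
$\Fil\THH(R)\succeq-r-1$.
\end{corollary}

\begin{proof}
Since $\Lambda^m(R)$ is always $(-m)$-connective, Lemma~\ref{lem:parity} shows
that $\gr^n\THH(R)$ is $n$-connective. For polynomial rings the filtration is
complete by construction, so $\Fil^n\THH(R)$ is $n$-connective by
Remark~\ref{rem:tower}. This bound survives left Kan extension, and gives
completeness for every $R$. Under $(\ast_r)$, Lemma~\ref{lem:parity} gives the
bound on $N^n(R)$, and Remark~\ref{rem:tower} then gives the bound on
$\Fil^n\THH(R)$.
\end{proof}

\begin{remark}\label{rem:agree}
This also recovers the known agreement of the two definitions in
Construction~\ref{cons:mot}, which we need only for Theorem~\ref{thm:B}. The
Kan extended filtration is complete and its graded pieces are sheaves, so it is
a sheaf. On any qrsp ring $S$, its $n$-th graded piece lies in degrees $2n-1$
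and $2n$ by Lemma~\ref{lem:parity}. Its $n$-th step is therefore
$\tau_{\ge2n-1}\THH(S)=\tau_{\ge2n}\THH(S)$.
\end{remark}

The Tate construction inherits the bound. We reduce from $C_p$ to $\T$ by a
standard device, which \cite{Mao25} also uses and credits to Riggenbach.

\begin{lemma}\label{lem:tate}
If a $p$-quasisyntomic ring $R$ satisfies $(\ast_r)$, then
$\Fil\THH(R)^{tC_p}\succeq-r-1$.
\end{lemma}

\begin{proof}
Let $S$ be qrsp, let $X:=\THH(S)$, and let $\lambda$ be the character
$z\mapsto z^p$ of $\T$. Map the cofiber sequence
$(\T/C_p)_+\to\mathbb{S}^0\to\mathbb{S}^\lambda$ into $X$ and apply
$(-)^{t\T}$. Maps out of $(\T/C_p)_+$ form the coinduction of $X$ from $C_p$,
so we obtain a natural fiber sequence
\[
  (X')^{t\T}\longrightarrow X^{t\T}\longrightarrow X^{tC_p},
  \qquad X':=X\otimes\mathbb{S}^{-\lambda}.
\]

Let $Y$ be $X$ or $X'$. Its underlying spectrum is $X$ or $X[-2]$, so it is
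even and bounded below, with homotopy groups $N^0(S),N^1(S),\dots$. We have
$Y^{t\T}=\lim_m(\tau_{\le m}Y)^{t\T}$, because fixed points preserve limits and
orbits preserve connectivity. The $\T$-Tate construction of an abelian group
$G$ has homotopy $G$ in each even degree and zero in odd degrees. Hence
$Y^{t\T}$ is even, and $\pi_{2i}Y^{t\T}$ is naturally the limit of a tower of
surjections with kernels $N^0(S),N^1(S),\dots$.

Thus $S\mapsto\pi_{2i}Y^{t\T}$ is a sheaf, and its unfolding at $R$ is the
limit of a tower with fibers $N^0(R),N^1(R),\dots$. This limit is
$(-r-1)$-connective by Corollary~\ref{cor:THH} and Remark~\ref{rem:tower}.
Since $(X')^{t\T}$ and $X^{t\T}$ are even,
\[
  \tau_{[2i,2i+1]}X^{tC_p}
  =\cofib\bigl(\pi_{2i}(X')^{t\T}\to\pi_{2i}X^{t\T}\bigr)[2i].
\]
Unfolding shows that $\gr^i\THH(R)^{tC_p}$ is $(2i-r-1)$-connective for all
$i\in\Z$. The filtration is complete, so Remark~\ref{rem:tower} finishes the
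proof.
\end{proof}

\section{Completeness and Segal conjecture}

We now prove the two theorems. Completeness (Theorem~\ref{thm:complete}) comes
from the bar construction. The Segal conjecture (Theorem~\ref{thm:segal}) comes
from comparing our lower bounds with the upper bound in the definition of
$F$-smoothness.

\begin{lemma}[{cf.\ \cite[Lem~3.1]{Lev22}}]\label{lem:bar}
Let $A$ be a filtered $\mathbb{E}_1$-ring with $A\succeq-1$. If $M\succeq a$ is
a right $A$-module and $B\succeq b$ is a left $A$-module, then
$M\otimes_AB\succeq a+b$.
\end{lemma}

\begin{proof}
The condition $\succeq c$ is stable under colimits and extensions. If
$X\succeq c$ and $Y\succeq d$, then $X\otimes Y\succeq c+d$, because
\[
  \Fil^n(X\otimes Y)=\operatorname*{colim}_{i+j\ge n}\Fil^iX\otimes\Fil^jY .
\]
The unit $\mathbf{1}$ is the sphere in weights $\le0$ and zero in positive
weights, so $\mathbf{1}\succeq0$. Therefore
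$\overline A:=\cofib(\mathbf{1}\to A)$ satisfies $\overline A[1]\succeq0$.

The skeleta of the bar construction
$M\otimes_AB=|M\otimes A^{\otimes\bullet}\otimes B|$ form an exhaustive
increasing filtration with quotients
\[
  M\otimes(\overline A[1])^{\otimes k}\otimes B,\qquad k\ge0,
\]
and each of these is $\succeq a+b$.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $R$ be an animated ring satisfying $(\ast_r)$. Then $D(R)\succeq-r-2$, and
the motivic filtration on $\TPpoly(R)$ is complete.
\end{theorem}

\begin{proof}
As $\Z$ satisfies $(\ast_0)$, Corollary~\ref{cor:THH} and Lemma~\ref{lem:tate}
give
\[
  \Fil\THH(R)\succeq-r-1,\qquad \Fil\THH(\Z)\succeq-1,\qquad
  \Fil\THH(\Z)^{tC_p}\succeq-1 .
\]
By Lemma~\ref{lem:bar}, we have $D(R)\succeq-r-2$. In particular, $D(R)$ is
complete.

Complete filtered spectra are closed under limits and under shifts in degree
and weight, hence also under cofibers. Like any $\T_\ev$-module,
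$\mathbb{S}_\ev$ is built by colimits from shifts of $\T_\ev$. So
$D(R)^{h\T_\ev}$ is built by limits from shifts of $D(R)$, and is complete. Its
$(p,v_1)$-completion is a limit of iterated cofibers formed from its shifts,
and is complete as well.
\end{proof}

Prismatic cohomology enters only now, through the definition of $F$-smoothness.

\begin{remark}\label{rem:Fsmooth}
Let $R$ be $p$-quasisyntomic. The comparison with prismatic cohomology
(\cite[\S7]{BMS19}, \cite[\S13]{BS22}, \cite[\S6.2]{BL22}) identifies
$(\gr^i\varphi)[-2i]$ with the divided Frobenius followed by Nygaard
completion:
\[
  \gr^i_N\Prism_R\xrightarrow{\ \varphi_i\ }\overline{\Prism}_R\{i\}
  \longrightarrow\widehat{\overline{\Prism}}_R\{i\}.
\]
By definition \cite[Def~4.1]{BM23}, the ring $R$ is \emph{$F$-smooth} if, for
all $i\in\Z$, the complex $\Prism_R\{i\}$ is Nygaard-complete and the
$R$-module $\fib(\varphi_i)$ has $p$-complete Tor-amplitude in degrees
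$\le-i-2$.

The first condition makes the second arrow an equivalence.\footnote{Modulo $p$,
the Hodge--Tate ideal is naturally isomorphic to the twist $\{1-p\}$
\cite[\S2.2]{BM23}. So $\overline{\Prism}_R\{i\}/p$ is the cofiber of a
Nygaard-filtered map $\Prism_R\{i+1-p\}/p\to\Prism_R\{i\}/p$.} The second makes
each $\fib(\varphi_i)\otimes_R(R/p^mR)$ a $(-i-2)$-truncated spectrum. As $R$
has bounded $p^\infty$-torsion, the limit of these spectra is
$\fib(\varphi_i)$. Consequently, for $F$-smooth $R$,
\[
  \fib(\gr^i\varphi)\ \text{is $(i-2)$-truncated for all }i\in\Z .
\]
We use no other property of $F$-smooth rings.
\end{remark}

\begin{theorem}\label{thm:segal}
Let $R$ be an $F$-smooth $p$-quasisyntomic ring satisfying $(\ast_r)$. Then
$F:=\fib(\varphi\colon\THH(R)\to\THH(R)^{tC_p})$ is $(r-2)$-truncated.
\end{theorem}

\begin{proof}
Filter $F$ by the fibers of the filtered Frobenius. By Corollary~\ref{cor:THH}
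and Lemma~\ref{lem:tate}, we have $\Fil F\succeq-r-2$. So this filtration is
complete, and $\gr^iF$ is $(2i-r-2)$-connective. By Remark~\ref{rem:Fsmooth},
$\gr^iF$ is also $(i-2)$-truncated. It therefore vanishes for $i>r$, and
completeness gives $\Fil^{r+1}F=0$.

Thus $F$ is a finite extension of $\gr^rF,\dots,\gr^{-1}F$ and $F/\Fil^{-1}F$.
These graded pieces are $(r-2)$-truncated, and the last quotient is
$(-3)$-truncated by Construction~\ref{cons:mot}.
\end{proof}

\end{document}
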